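# Optimal Measurement-Disturbance and Disturbance Trade-off Relations in the Presence of Quantum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative-entropy measurement-disturbance relation and disturbance trade-off relation of Zhang, Zhang and Yu share the constant $-\log c$, where $c$ is the largest overlap of the two bases. We determine the best possible constant for every pair of qubit bases and for all tensor products of such pairs. It is an explicit series of binary entropies whose parameter is a ratio of elliptic integrals. Free-fermion states approach it. Apart from commuting or unbiased bases, no finite memory attains it, so it lies strictly below the optimal constant without memory. In arbitrary dimension we prove a relation that contains the Coles–Piani bound and strictly improves it for almost all pairs of bases.

## I. Introduction

Heisenberg's principle [1], formulated for variances by Robertson [2], limits how well two incompatible observables can be predicted. Deutsch [3] expressed this limit through entropies. For orthonormal bases $X=\{|x_k\rangle\}$ and $Z=\{|z_l\rangle\}$, Maassen and Uffink [4] proved $H(X)+H(Z)\ge-\log c$, where
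$$c=\max_{l,k}c_{lk},\qquad c_{lk}=|\langle z_l|x_k\rangle|^2 .$$
Berta *et al.* [5] allowed the measured system $A$ to be entangled with a memory $B$ and obtained
$$H(X|B)+H(Z|B)\ge-\log c+H(A|B).\tag{1}$$
Zhang, Zhang and Yu [6] quantified the disturbance of a measurement by a relative entropy. From the measurement-measurement (M-M) relation (1) they derived a measurement-disturbance (M-D) relation and a disturbance trade-off (D-D) relation with the same constant.

Coles and Piani [7] replaced $-\log c$ by
$$q_{\rm CP}=\max_{0\le t\le1}\min_{\rho_A}\Big[-t\sum_kp_k\log\max_lc_{lk}-(1-t)\sum_lp'_l\log\max_kc_{lk}\Big],\tag{2}$$
where $p$ and $p'$ are the outcome distributions of $X$ and $Z$. They also gave the explicit bound $-\log c+\frac12(1-\sqrt c)\log(c/c_2)$, with $c_2$ the second largest overlap. Xiao *et al.* [8] used the $d$ largest overlaps in dimension $d$. For a qubit, all these constants equal $-\log c$. Other refinements add correlation terms [9,10], which vanish on product states and so leave the constant unchanged. See [11] for a review.

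Without memory, optimal bounds are known for qubits [12,13], as limits of matrix norms [14], and asymptotically for random bases [15]. To our knowledge, the optimal constant with memory has not been determined for any qubit pair with $1/2<c<1$.

We show that this constant is
$$q(c)=2\sum_{j=1}^\infty(-1)^{j-1}\,h\!\left(\frac1{1+e^{j\beta}}\right),\qquad \beta=\frac{\pi K(\sqrt{1-\kappa^2})}{2K(\kappa)},\quad \kappa=\frac{1-c}{c}.\tag{3}$$
Here $h$ is the binary entropy, $K(\kappa)$ is the complete elliptic integral of the first kind with modulus $\kappa$, and logarithms are natural. Section II improves on (2) in every dimension, proves the bound (3), and shows that it is optimal. Section III compares it with the memory-free case. Section IV treats multiple measurements, and Sec. V concludes.

## II. Optimal relations in the presence of quantum memory

Alice and Bob share a finite-dimensional state $\rho_{AB}$. Alice measures $X$ or $Z$ and announces her choice, and Bob tries to predict the outcome from $B$. Write $\rho_{XB}=\sum_k|x_k\rangle\langle x_k|\rho_{AB}|x_k\rangle\langle x_k|$. Bob's uncertainty is $H(X|B)=H(\rho_{XB})-H(\rho_B)$. The disturbance is the relative entropy $D_X=H(\rho_{AB}\Vert\rho_{XB})$, which equals $H(X|B)-H(A|B)$ [6]. The same notation applies to $Z$. The M-M, M-D and D-D relations are therefore all lower bounds on one quantity,
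$$\mathcal Q=H(X|B)+H(Z|B)-H(A|B)=H(X|B)+D_Z=D_X+H(Z|B)=D_X+D_Z+H(A|B).\tag{4}$$
If $|\psi\rangle_{ABE}$ purifies $\rho_{AB}$, then also $\mathcal Q=H(X|B)+H(Z|E)$ [5,16].

Put $U_{lk}=\langle z_l|x_k\rangle$, and define vectors on $BE$ by $\psi_k=\langle x_k|\psi\rangle$ and $\phi_l=\langle z_l|\psi\rangle=\sum_kU_{lk}\psi_k$. Bound (1) is an interpolation between the operator norm of $U$ and its largest entry. Our gain comes from letting $U$ vary analytically during the interpolation. This is Stein's device [17], and related interpolation arguments for quantum entropies appear in [18].

**Lemma 1.** Let $V(\zeta)$ be a matrix function that is analytic near, and bounded on, the strip $0\le\operatorname{Re}\zeta\le1$. Suppose that $V(0)=U$ and that, for all real $t$,
$$\|V(it)\|\le1,\qquad\max_{l,k}|V_{lk}(1+it)|\le1.$$
Then
$$\mathcal Q\ge2\operatorname{Re}\sum_{l,k}V'_{lk}(0)\langle\phi_l|\psi_k\rangle.\tag{5}$$

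*Proof.* Let $\sigma_k=\operatorname{tr}_E|\psi_k\rangle\langle\psi_k|$ and $\eta_l=\operatorname{tr}_B|\phi_l\rangle\langle\phi_l|$, so that $\sum_k\sigma_k=\rho_B$ and $\sum_l\eta_l=\rho_E$. Taking powers on supports, define
$$\mathsf B_k=\rho_B^{-\zeta/2}\sigma_k^{\zeta/2},\qquad \mathsf E_l=\eta_l^{\zeta/2}\rho_E^{-\zeta/2},\qquad M_{lk}(\zeta)=\langle\phi_l|\mathsf B_k\otimes\mathsf E_l|\psi_k\rangle,$$
$$f(\zeta)=\sum_{l,k}V_{lk}(\zeta)M_{lk}(\zeta).\tag{6}$$
Each $M_{lk}$ is an *exponential sum*, that is, a finite linear combination of functions $e^{\lambda\zeta}$ with real $\lambda$. Hence $f$ is bounded on the strip.

On $\operatorname{Re}\zeta=0$, the operators $\mathsf B_k$ and $\mathsf E_l$ are contractions. Writing $M_{lk}=\langle\mathsf E_l^\dagger\phi_l|\mathsf B_k\psi_k\rangle$ gives $|f|\le\|V\|\le1$.

On $\operatorname{Re}\zeta=1$, we have $\sum_k\mathsf B_k\mathsf B_k^\dagger\le\mathbb I$ and $\sum_l\mathsf E_l^\dagger\mathsf E_l\le\mathbb I$. Writing instead $M_{lk}=\langle\mathsf B_k^\dagger\phi_l|\mathsf E_l\psi_k\rangle$ gives
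$$|f|\le\sum_{l,k}|M_{lk}|\le\Big(\sum_{l,k}\|\mathsf B_k^\dagger\phi_l\|^2\Big)^{1/2}\Big(\sum_{l,k}\|\mathsf E_l\psi_k\|^2\Big)^{1/2}\le1.$$

By the three-lines theorem, $|f|\le1$ on the strip. Since $M_{lk}(0)=\langle\phi_l|\psi_k\rangle$, we have $f(0)=1$, and so $\operatorname{Re}f'(0)\le0$. Finally, $\sum_kU_{lk}\psi_k=\phi_l$ and $\sum_l\overline{U_{lk}}\phi_l=\psi_k$ give
$$2\sum_{l,k}U_{lk}M'_{lk}(0)=\sum_k\operatorname{tr}\sigma_k(\log\sigma_k-\log\rho_B)+\sum_l\operatorname{tr}\eta_l(\log\eta_l-\log\rho_E)=-\mathcal Q.$$
This proves (5). ∎

We first apply the lemma to arbitrary bases. Let $\Omega(\omega)=\omega\coth\omega-1$, with $\Omega(0)=0$. The outcomes of each basis may be labelled in any order.

**Theorem 1.** Let the real numbers $a_k$, $b_k$ and $\omega_k\ge0$ satisfy
$$c_{kk}e^{a_k+b_k}\le1,\qquad c_{lk}\,e^{a_k+b_l}\cosh^2\frac{\omega_k}2\cosh^2\frac{\omega_l}2\le1\quad(l\ne k).\tag{7}$$
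Then every $\rho_{AB}$ satisfies
$$\mathcal Q\ge\sum_k\Big[p_ka_k+p'_kb_k+\frac{p_k+p'_k}2\big(1-\sqrt{c_{kk}}\big)\Omega(\omega_k)\Big].\tag{8}$$

*Proof.* Choose phases so that $U_{kk}=u_k=\sqrt{c_{kk}}$. Set $\ell_k=0$ if $\omega_k=0$, and otherwise
$$\ell_k(\zeta)=\frac{1-u_k}4\Big[1-\zeta-\frac{\sinh\omega_k(1-\zeta)}{\sinh\omega_k}\Big].$$
Define
$$V_{lk}=e^{\zeta(a_k+b_l)/2+\ell_k+\ell_l}\Big[U_{lk}\cosh\frac{\omega_l\zeta}2\cosh\frac{\omega_k\zeta}2-\delta_{lk}u_k\sinh^2\frac{\omega_k\zeta}2\Big].$$
This function is bounded on the strip, and $V(0)=U$.

On $\operatorname{Re}\zeta=1$, we have $\operatorname{Re}\ell_k=0$ and $|\cosh(\omega_k\zeta/2)|\le\cosh(\omega_k/2)$. The bracket equals $u_k$ on the diagonal. So (7) bounds every entry by one.

On $\zeta=it$, put $\theta_k=\omega_kt/2$. Then $2\operatorname{Re}\ell_k=(1-u_k)\sin^2\theta_k=:v_k$. The bracket is the matrix $\cos\theta\;U\cos\theta+u\sin^2\theta$, where $\theta$ and $u$ are diagonal matrices. Cauchy–Schwarz gives
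$$\|V(it)\|\le\max_ke^{v_k}(\cos^2\theta_k+u_k\sin^2\theta_k)=\max_ke^{v_k}(1-v_k)\le1.$$

Now apply (5), using $\ell_k'(0)=(1-u_k)\Omega(\omega_k)/4$, $\sum_lU_{lk}\langle\phi_l|\psi_k\rangle=p_k$ and $\sum_kU_{lk}\langle\phi_l|\psi_k\rangle=p'_l$. ∎

**Corollary 1.** Let $c<1$.

(i) Let $c_*=\max_{l\ne k}c_{lk}$ and $\cosh^4(\omega/2)=c/c_*$. Then
$$\mathcal Q\ge-\log c+(1-\sqrt c)\,\Omega(\omega).\tag{9}$$

(ii) If $c>1/2$, then (9) also holds with $\cosh^4(\omega/2)=c/(1-c)$. We denote this bound, which depends on $c$ alone, by $\tilde q(c)$.

(iii) If every row and every column of $(c_{lk})$ has a unique maximum, there is a $\delta>0$, independent of the state and the memory, such that $\mathcal Q\ge q_{\rm CP}+\delta$.

*Proof.* (i) Take $a_k=b_k=-\frac12\log c$ and $\omega_k=\omega$.

(ii) Overlaps exceeding $1/2$ lie in distinct rows and columns, so we may place them on the diagonal. Put $\hat c_k=\max(c_{kk},1/2)$. Then $c_{lk}\le\min(1-\hat c_k,1-\hat c_l)$ for $l\ne k$. Hence (7) holds with $a_k=b_k=-\frac12\log\hat c_k$ and $\cosh^4(\omega_k/2)=\hat c_k/(1-\hat c_k)$. This gives $\mathcal Q\ge\min_k\tilde q(\hat c_k)$.

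It remains to show that $\tilde q$ decreases. Write $u=\sqrt c$, $m=\sqrt{1-c}$ and $y=\cosh\omega=2u/m-1$. Then $dy/du=2/m^3$. Also
$$\frac{d\Omega}{dy}=\frac{\sinh\omega\cosh\omega-\omega}{\sinh^3\omega}\le\frac1y,$$
because $\tanh\omega\le\omega$. Since $m\le u$,
$$\frac{d\tilde q}{du}\le-\frac2u+\frac2{(1+u)(2u-m)}<0.$$

(iii) The inner minimum in (2) is at least $-\log c$, with equality at $t=0$ and $t=1$. So the maximum is attained at some $t\in(0,1)$. For this $t$, take $a_k=-t\log\max_lc_{lk}$ and $b_l=-(1-t)\log\max_kc_{lk}$. Then $c_{lk}e^{a_k+b_l}\le1$, with equality only at entries that are maximal in both their row and their column. These entries can all be placed on the diagonal. Condition (7) then allows a common value $\omega_k=\omega>0$, and (8) gives $\delta=(1-\sqrt c)\Omega(\omega)$. ∎

The hypothesis of (iii) holds for almost all pairs of bases in every dimension. Moreover, $\Omega(\omega)>2\log\cosh(\omega/2)$ for $\omega>0$, since the difference has derivative $(\sinh\omega-\omega)/\sinh^2\omega$. With the largest overlap placed on the diagonal, (9) therefore exceeds the explicit Coles–Piani bound whenever $c_*<c$.

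We now come to the main result.

**Theorem 2.** Let $1/2<c<1$, and suppose that the outcomes can be labelled so that $c_{kk}=c$ for every $k$. The dimension is arbitrary, and for a qubit such a labelling always exists. With $q(c)$ given by (3), every $\rho_{AB}$ satisfies
$$H(X|B)+D_Z\ge q(c),\qquad D_X+D_Z\ge q(c)-H(A|B),\qquad H(X|B)+H(Z|B)\ge q(c)+H(A|B).\tag{10}$$

*Proof.* Write $C=\sqrt c$, $S=\sqrt{1-c}$ and $\tau_0=S/C=\sqrt\kappa$.

*Step 1: a matrix polynomial.* Choose phases so that $U_{kk}=C$, and write $U=R+iJ$ with $R$ and $J$ Hermitian. These matrices commute, $R^2+J^2=\mathbb I$, $R_{kk}=C$ and $J_{kk}=0$. With $Y=R-C\,\mathbb I$, set
$$W(\tau)=\mathbb I+\frac{i\tau}SJ+\frac{C\tau^2}{S^2}Y.\tag{11}$$
This has the form of a Lax–Wendroff amplification factor [19]. We have $W(\tau_0)=U/C$. For real $\tau$ with $|\tau|\le\tau_0$, the identity $J^2=S^2\mathbb I-2CY-Y^2$ gives
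$$W^\dagger W=(1+\tau^2)\,\mathbb I-\frac{\tau^2}{S^2}\Big(1-\frac{\tau^2}{\tau_0^2}\Big)Y^2\le(1+\tau^2)\,\mathbb I.\tag{12}$$

Next let $|\tau|=1$. The diagonal entries of $W$ equal one. For $l\ne k$, the principal submatrix $T=R_2+iJ_2$ of $U$ on $\{k,l\}$ is a contraction, so $R_2^2+J_2^2=\frac12(T^\dagger T+TT^\dagger)\le\mathbb I$. Here $J_2^2=|J_{lk}|^2\mathbb I$, and $R_2$ has the eigenvalue $C+|R_{lk}|$. Thus $(C+|R_{lk}|)^2+|J_{lk}|^2\le1$. Cauchy–Schwarz against the unit vector $(C,S)$ gives $C|R_{lk}|+S|J_{lk}|\le S^2$. Therefore
$$\max_{l,k}|W_{lk}(\tau)|\le1\qquad(|\tau|=1).\tag{13}$$

*Step 2: the path $\tau(\zeta)$.* Let
$$\vartheta_2(\zeta)=\sum_{n\in\mathbb Z+1/2}e^{-2\beta n^2+\beta n\zeta},\qquad\vartheta_3(\zeta)=\sum_{n\in\mathbb Z}e^{-2\beta n^2+\beta n\zeta},\qquad\tau(\zeta)=\frac{\vartheta_2(\zeta)}{\vartheta_3(\zeta)}.$$
These are Jacobi theta functions with nome $e^{-2\beta}$, which by (3) is the nome of the modulus $\kappa$. We use the following standard facts [20, §§20.4, 20.5, 22.2]:

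- $\sum_{n\in\mathbb Z}x^{n^2}w^n=\prod_{n\ge1}(1-x^{2n})(1+x^{2n-1}w)(1+x^{2n-1}/w)$.
- $\tau(it)=\sqrt\kappa\,\operatorname{cd}(K(\kappa)\beta t/\pi,\kappa)$, so $\tau(it)\in[-\tau_0,\tau_0]$ and $\tau(0)=\tau_0$.
- The value at zero has the product form
$$\tau_0=2e^{-\beta/2}\prod_{n\ge1}\Big(\frac{1+e^{-4n\beta}}{1+e^{-(4n-2)\beta}}\Big)^2.\tag{14}$$

The function $\tau$ is even, so $\tau'(0)=0$. It is analytic for $|\operatorname{Re}\zeta|<2$ and periodic in the imaginary direction, so it is bounded on the strip. Substituting $n\to\frac12-n$ gives $\vartheta_2(1+it)=e^{i\beta t/2}\,\overline{\vartheta_3(1+it)}$. Hence $|\tau(1+it)|=1$ and $\tau(1)=1$.

*Step 3: normalization.* In the double series for $\vartheta_2^2+\vartheta_3^2$, use the sum and the difference of the two indices as new indices. This gives
$$\vartheta_2^2+\vartheta_3^2=\sum_{n\in\mathbb Z}e^{-\beta n^2}\sum_{r\in\mathbb Z}e^{-\beta r^2+\beta r\zeta}.\tag{15}$$
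Apply the triple product to (15) and to $\vartheta_3$, and expand the logarithms. For $|\operatorname{Re}\zeta|<1$ we obtain
$$\log(1+\tau^2)=\alpha_0+\sum_{m\ge1}\alpha_m\cosh m\beta\zeta,$$
$$\alpha_m=\frac{(-1)^{m-1}}m\Big(\frac1{\sinh m\beta}-\frac2{\sinh2m\beta}\Big)=\frac{(-1)^{m-1}}m\,\frac{\tanh(m\beta/2)}{\cosh m\beta}.$$
To find $\alpha_0$, let $\zeta\uparrow1$ along the real axis. The $m$th term is $(-1)^{m-1}e^{-m\beta(1-\zeta)}/m+O(e^{-m\beta})$, uniformly for $\zeta\in[0,1]$, so we may pass to the limit term by term. Since $\tau(1)=1$,
$$\alpha_0=\log2-\sum_{m\ge1}\frac{(-1)^{m-1}}m\tanh\frac{m\beta}2=\sum_{m\ge1}\frac{(-1)^{m-1}}m\,\frac2{e^{m\beta}+1}.$$

Now define, for $-1<\operatorname{Re}\zeta<3$,
$$L(\zeta)=\alpha_0(1-\zeta)+\sum_{m\ge1}\alpha_m\frac{\sinh m\beta(1-\zeta)}{\sinh m\beta}.$$
Its real part is bounded on the strip, and
$$\operatorname{Re}L(it)=\log(1+\tau(it)^2),\qquad\operatorname{Re}L(1+it)=0,\qquad L(0)=-\log c.$$
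By (12) and (13), the function $V(\zeta)=e^{-L(\zeta)/2}W(\tau(\zeta))$ satisfies the hypotheses of Lemma 1. Since $V'(0)=-\frac12L'(0)U$, we get
$$\mathcal Q\ge-L'(0)=\sum_{m\ge1}(-1)^{m-1}\Big[\frac2{m(e^{m\beta}+1)}+\frac\beta{2\cosh^2(m\beta/2)}\Big].\tag{16}$$

*Step 4: resummation.* Put $s(y)=h\big(1/(1+e^{2y})\big)$. For $y>0$,
$$s(y)=\log(1+e^{-2y})+\frac{2y}{e^{2y}+1}=\sum_{m\ge1}(-1)^{m-1}\Big(\frac1m+2y\Big)e^{-2my}.$$
Insert this into $q(c)=2\sum_{j\ge1}(-1)^{j-1}s(j\beta/2)$ and sum over $j$ first, as absolute convergence permits. The result is the right side of (16). By (4), this proves (10). ∎

**Theorem 3.** For any two qubit bases with $1/2<c<1$, the infimum of $\mathcal Q$ over all finite-dimensional memories and all states is $q(c)$. Thus each relation in (10) has the optimal constant.

*Proof.* We construct states with $\mathcal Q\to q(c)$, using standard facts about fermionic Gaussian states [21,22]. On $n+1$ qubits there are $2n+2$ Majorana operators $\gamma_a$. Every real antisymmetric matrix $\Gamma$ with $\|\Gamma\|\le1$ defines a state whose odd moments vanish and whose even moments follow Wick's rule, with $\langle i\gamma_a\gamma_b\rangle=\Gamma_{ab}$ for $a\ne b$. If $i\Gamma$ has eigenvalues $\pm\tanh y_j$, the state has entropy $\sum_js(y_j)$. By Wick's rule, deleting from the state all monomials that contain $\gamma_a$ gives the Gaussian state with row and column $a$ of $\Gamma$ set to zero.

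Let $A$ be the last qubit in the Jordan–Wigner ordering, and let $B$ be the other $n$ qubits. The first $2n$ Majorana operators generate all operators on $B$. The last two are $P\otimes\sigma_x$ and $P\otimes\sigma_y$, where $P$ is the parity of $B$. Call their directions $e_1,e_2\in\mathbb R^{2n+2}$.

Measuring $v_1\sigma_x+v_2\sigma_y$ on $A$ projects the state onto the algebra generated by $B$ and the Majorana operator along $v_1e_1+v_2e_2$. It therefore deletes the perpendicular direction in the $(e_1,e_2)$ plane. Up to a rotation of $A$, our bases are the eigenbases of $C\sigma_x\mp S\sigma_y$. The deleted directions are then $Se_1\pm Ce_2$.

*The state.* Let $n$ be even, put $r_j=\tanh j\beta$, and define
$$G_1(\lambda)=\lambda\prod_{j=1}^{n-1}(\lambda^2-r_j^2)^{(-1)^j},\qquad G_2(\lambda)=\frac1{(\lambda^2-r_n^2)\,G_1(\lambda)}.$$
As functions of $\lambda^2$, both $G_1/\lambda$ and $G_2/\lambda$ have interlacing zeros and poles, and both behave as $\lambda^{-2}$ at infinity. Hence
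$$G_1=\sum_{j\text{ odd}}\frac{\mu_j\lambda}{\lambda^2-r_j^2},\qquad G_2=\sum_{j\text{ even}}\frac{\mu_j\lambda}{\lambda^2-r_j^2}\qquad(0\le j\le n),$$
where the $\mu_j$ are positive and add up to one in each sum.

Take $\Gamma=\bigoplus_{j=0}^nr_j\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and let $f_j$ be a unit vector in its $j$th block. Choose the orthonormal basis that labels the Majorana operators so that
$$e_1=\sum_{j\text{ odd}}\sqrt{\mu_j}\,f_j,\qquad e_2=\sum_{j\text{ even}}\sqrt{\mu_j}\,f_j.$$
The compression of $(\lambda-i\Gamma)^{-1}$ to the span of $e_1,e_2$ is then $\operatorname{diag}(G_1,G_2)$.

*Its entropies.* The characteristic polynomial of $i\Gamma$ is $\chi=\prod_{j=0}^n(\lambda^2-r_j^2)$. By Jacobi's formula for complementary minors, the block belonging to $B$ has characteristic polynomial $\chi G_1G_2=\prod_{j=0}^{n-1}(\lambda^2-r_j^2)$. Therefore
$$H(AB)=\sum_{j=0}^ns(j\beta),\qquad H(B)=\sum_{j=0}^{n-1}s(j\beta).$$
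After either measurement the characteristic polynomial is $\lambda\chi G$, where $G=(1-c)G_1+cG_2$. The function $G$ is odd and has simple poles at $0,\pm r_1,\dots,\pm r_n$, with positive residues summing to one. Its zeros are therefore $\pm\tanh y_j$, with $(j-1)\beta<y_j<j\beta$ for $1\le j\le n$. So $H(\rho_{XB})=H(\rho_{ZB})=\log2+\sum_js(y_j)$, and
$$\mathcal Q=2\sum_{j=1}^ns(y_j)-2\sum_{j=1}^{n-1}s(j\beta)-s(n\beta).\tag{17}$$

*The limit $n\to\infty$.* Put $\lambda=\tanh y$ with $y\notin\beta\mathbb Z$. Then $G_1\to-\varphi\cosh y$ and $G_2\to\varphi^{-1}\cosh y$, where
$$\varphi(y)=\sinh y\prod_{j\ge1}\Big(1-\frac{\cosh^2y}{\cosh^2j\beta}\Big)^{(-1)^j}.$$
Each bracket equals $(1-e^{-2j\beta-2y})(1-e^{-2j\beta+2y})/(1+e^{-2j\beta})^2$. By (14),
$$\varphi(y)=\frac{e^{y-\beta/2}}{\tau_0}\prod_{j\ge0}(1-e^{-2j\beta-2y})^{(-1)^j}\prod_{j\ge1}(1-e^{-2j\beta+2y})^{(-1)^j}.$$
In $\varphi(y)\varphi(y+\beta)$ the products telescope, which leaves
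$$\varphi(y)\varphi(y+\beta)=\frac{e^{2y}}{\tau_0^2}\,\frac{1-e^{-2y}}{1-e^{2y}}=-\frac c{1-c}.$$
Since $\varphi$ is odd, taking $y=-\beta/2$ and iterating shows that $\varphi^2=c/(1-c)$ at every point $y=(j-\frac12)\beta$. Thus $G(\lambda_j)\to0$ at $\lambda_j=\tanh[(j-\frac12)\beta]$.

Between consecutive poles, the partial-fraction expansion gives $G'\le-1/4$. Hence $|\tanh y_j-\lambda_j|\le4|G(\lambda_j)|\to0$, and so $y_j\to(j-\frac12)\beta$ for each fixed $j$. Since $s(y_j)\le s((j-1)\beta)$, dominated convergence in (17) yields
$$\mathcal Q\to2\sum_{j\ge1}\big[s((j-\tfrac12)\beta)-s(j\beta)\big]=q(c).\qquad∎$$

Equally spaced single-particle spectra with an elliptic spacing are familiar from the entanglement of gapped free-fermion chains [22]. Here such a spectrum gives the extremal states of an uncertainty relation.

Theorem 3 and Corollary 1 imply $q(c)\ge\tilde q(c)>-\log c$ for all $1/2<c<1$. The improvement changes the order of magnitude at both ends of this interval. As $c\to1$, we have $e^{-\beta}\sim(1-c)/4$, and so
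$$q(c)\sim\frac{1-c}2\log\frac1{1-c},\qquad\tilde q(c)\sim\frac{q(c)}2,\qquad-\log c\sim1-c.$$
The ratio of the optimal constant to the previous one is therefore unbounded.

For nearly unbiased bases, put $\epsilon=2c-1$. From $s'(y)=-y/\cosh^2y$, the Fourier transform of the even function $s$ is $\pi^2\Omega(x)/(2x\sinh x)$ at frequency $2x/\pi$. Poisson summation turns (3) into
$$q(c)=\log2-2\sum_{m=1,3,5,\dots}\frac{\Omega(m\pi^2/\beta)}{m\sinh(m\pi^2/\beta)}.$$
Since $e^{-\pi^2/\beta}\sim\epsilon^2/16$ as $\epsilon\to0$, the true loss from the unbiased value is $\log2-q(c)\sim\frac12\epsilon^2\log(1/\epsilon)$. Bound (1) loses $\log(1+\epsilon)\sim\epsilon$.

As an example, take the bases in Fig. 1 of [6], for which $c=(2+\sqrt3)/4$ and $e^{-\beta}\approx0.01797$. The constant of [5–8] is $0.069$ nats. Corollary 1 raises it to $0.123$, and the optimal value (3) is $0.172$.

## III. Comparison with the relations in the absence of quantum memory

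For trivial $B$, the quantity (4) becomes $H(X)+H(Z)-H(\rho_A)$. All the bounds above remain valid, and they strengthen Corollary 1 of [6]. (We read the constant $-2\log c$ in its M-M relation as a misprint for $-\log c$, since it fails for an eigenstate of one of two unbiased bases.) One might expect the best memory-free constant to remain valid with memory, as it does for unbiased bases. It does not.

**Theorem 4.** Under the hypotheses of Theorem 2, $\mathcal Q>q(c)$ for every finite-dimensional state.

*Proof.* Suppose that equality holds. Then the function (6), built from the $V$ of Theorem 2, has $\operatorname{Re}f'(0)=0$. Hopf's boundary lemma, applied to the nonnegative harmonic function $1-\operatorname{Re}f$, forces $f\equiv1$. By (11), this means that
$$m_0+m_1\tau+m_2\tau^2=e^{L/2}\tag{18}$$
on the closed strip, for some exponential sums $m_j$.

Put $m_j^\#(\zeta)=\overline{m_j(-\bar\zeta)}$. Taking the squared modulus of (18) on the imaginary axis and continuing analytically gives
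$$\Big(\sum_jm_j\tau^j\Big)\Big(\sum_jm_j^\#\tau^j\Big)-1-\tau^2=0$$
as an identity of meromorphic functions on $\mathbb C$. The left side is a polynomial in $\tau$ whose coefficients are exponential sums. If it had a nonzero coefficient, the lowest one would vanish at all the zeros $4j+i\pi/\beta$, $j\in\mathbb Z$, of $\tau$. But a nonzero exponential sum has no zeros once $|\operatorname{Re}\zeta|$ is large. So all the coefficients vanish:
$$m_2=0,\qquad m_0m_0^\#=m_1m_1^\#=1,\qquad m_0m_1^\#+m_1m_0^\#=0.$$
It follows that $m_1=\pm im_0$, and (18) reads $m_0(1\pm i\tau)=e^{L/2}$.

By (15) and the triple product, $1+\tau^2$ vanishes at the two conjugate points $\zeta=1\pm i\pi/\beta$. So $\tau$ takes both values $i$ and $-i$ on the closed strip, and $e^{L/2}$ would have a zero. This is a contradiction. ∎

**Corollary 2.** For two qubit bases with $1/2<c<1$, the minimum of $\mathcal Q$ at any fixed memory dimension is strictly larger than $q(c)$. In particular, the optimal memory-free relation
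$$H(X)+H(Z)\ge q_0+H(\rho_A)$$
is violated by some finite quantum memory once all entropies are conditioned on $B$.

*Proof.* At fixed dimension the minimum is attained, by compactness, so it exceeds $q(c)$ by Theorem 4. Theorem 3 gives finite memories with $\mathcal Q$ arbitrarily close to $q(c)<q_0$. ∎

A classical memory cannot produce this violation, because $\mathcal Q$ is then an average of memory-free values.

## IV. Relations for multiple measurements

The qubit result determines the optimal constant for product measurements. Set $q(1/2)=\log2$ and $q(1)=0$. These values are optimal, by (1) and an eigenstate of $X$.

**Corollary 3.** Let $X$ and $Z$ be product bases on qubits $A_1,\dots,A_r$, with largest overlap $c_i$ on $A_i$. Then $\inf\mathcal Q=\sum_iq(c_i)$, where the infimum includes all states entangled across the qubits.

*Proof.* The chain rule and data processing give $H(X|B)\ge\sum_iH(X_i|A_1\cdots A_{i-1}B)$, and likewise for $Z$. Also $H(A|B)=\sum_iH(A_i|A_1\cdots A_{i-1}B)$. Apply Theorem 2, or (1) if $c_i\in\{1/2,1\}$, to each $A_i$ with memory $A_1\cdots A_{i-1}B$. Tensor products of the nearly optimal single-qubit states approach the bound. ∎

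Now let Alice choose among $N\ge2$ bases $\Pi^1,\dots,\Pi^N$. Let $q_{ij}$ be any of the state-independent constants proved above for the pair $(\Pi^i,\Pi^j)$.

**Corollary 4.** Let $w_{ij}=w_{ji}\ge0$ satisfy $\sum_{j\ne i}w_{ij}=1$ for every $i$. For every subset $T\subseteq\{1,\dots,N\}$,
$$\sum_{i\notin T}H(\Pi^i|B)+\sum_{i\in T}D_{\Pi^i}\ge\Big(\frac N2-|T|\Big)H(A|B)+\sum_{i<j}w_{ij}q_{ij}.$$

*Proof.* Add the pairwise M-M relations with weights $w_{ij}$. Then substitute $D_{\Pi^i}=H(\Pi^i|B)-H(A|B)$ for $i\in T$. ∎

This is the pairwise averaging used in [6]. For qubits, each term $-\log c_{ij}$ is now replaced by $q(c_{ij})$, where $c_{ij}$ is the largest overlap of the pair. We do not claim optimality for $N>2$.

## V. Conclusion and Discussion

For qubit bases and their tensor products, the series (3) gives the optimal state-independent constant in the M-M, M-D and D-D relations with quantum memory. For a qubit with $1/2<c<1$ it lies strictly between $-\log c$ and the memory-free optimum, and reaching it requires memories of unbounded size. In every dimension, Theorem 1 strictly improves the Coles–Piani constant for almost all pairs of bases. By purification and data processing, all these two-basis constants also bound $H(X|B)+H(Z|E)$ for arbitrary tripartite states, which is the form used in quantum key distribution.

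Two questions remain open. First, for general bases with $c>1/2$ we have shown only that the best bound depending on $c$ alone lies between $\tilde q(c)$ and $q(c)$. We do not know whether the equal-overlap hypothesis of Theorem 2 can be removed. Second, we do not know whether optimizing over $V$ in Lemma 1 gives the exact constant for every pair of bases, as it does for qubits.
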